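\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lcor}[Lthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\eind}{eind}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
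\DeclareMathOperator{\Map}{Map}

\title[Splitting fields of Galois cohomology classes]{Galois cohomology classes with no splitting field of degree equal to the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use degenerations along monomial valuations to study the finite extensions that split a Galois cohomology class. For a Brauer class, the greatest common divisor of their degrees is the degree of one of them. We show that this fails in $\HH^n(K,\ZZ/p)$ for every prime $p$ and every $n\ge 3$: after division by their greatest common divisor, the degrees can generate any numerical semigroup. We also find classes of index $p^3$ whose smallest splitting fields have arbitrarily large degree and, for odd $p$, classes that are split by an extension of degree $p$ but by no cyclic one of that degree.
\end{abstract}

\maketitle

Let $K$ be a field containing a primitive $p$-th root of unity, where $p$ is a prime, and let $\alpha\in\HH^n(K,\ZZ/p)$. A \emph{splitting field} of $\alpha$ is a finite extension of $K$ over which $\alpha$ vanishes. The degrees of the splitting fields give two measures of the complexity of $\alpha$. Their greatest common divisor is the \emph{index} $\ind(\alpha)$, and their minimum is the \emph{effective index} $\eind(\alpha)$. If $n=1$, then both equal $p$ for every nonzero class. If $n=2$, then $\alpha$ is the Brauer class of a division algebra, and both equal the degree of a maximal subfield \cite[Ch.~4]{GS}. For $n\ge3$ there is no algebra to work with, and to our knowledge it has not been known whether the two numbers agree.

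Both are in use. The index is always a power of $p$, and the period--index problem in higher degree is usually stated in terms of it. Over semiglobal fields it has been bounded by Gosavi \cite{Gosavi}, by Harbater, Hartmann, and Krashen \cite{HHK22}, and by Wang \cite{Wang}. The effective index is the one that enters the study of symbol length: assuming uniform bounds in lower degrees, Krashen \cite{Krashen} bounded the number of symbols needed to write $\alpha$ in terms of $\eind(\alpha)$. For torsors under connected linear algebraic groups, the corresponding comparison is a question of Totaro \cite[Question~0.2]{Totaro}, which Gordon-Sarney and Suresh answered negatively \cite{GSS}. Ofek, Reichstein, and Scavia have positive results for torsors over iterated Laurent series fields \cite{ORS}.

Our main result says that in degree at least three, the degrees of the splitting fields can be distributed among the multiples of the index in an arbitrary way. Throughout, $k$ is an algebraically closed field of characteristic zero, for instance $\CC$.

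\begin{Lthm}\label{thm:semigroup}
Let $p$ be a prime, let $n\ge3$, and let $m_1,\dots,m_s$ be positive integers with greatest common divisor $1$. There are a rational function field $K$ over $k$, a class $\alpha\in\HH^n(K,\ZZ/p)$, and an integer $b$ such that:
\begin{enumerate}
\item $\alpha$ has splitting fields of degrees $p^bm_1,\dots,p^bm_s$, and
\item the degree of every splitting field of $\alpha$ is a linear combination of these numbers with nonnegative integer coefficients.
\end{enumerate}
\end{Lthm}

Two consecutive integers already separate the index from the effective index.

\begin{Lcor}\label{cor:ratio}
For every prime $p$, every $n\ge3$, and every $m\ge1$, there is a class $\alpha\in\HH^n(K,\ZZ/p)$ over a rational function field such that $\eind(\alpha)=m\cdot\ind(\alpha)$. In particular, the effective index need not be a power of $p$.
\end{Lcor}

\noindent For odd $p$ there is a class in $\HH^3$ of index $p^2$ and effective index $2p^2$ (Example~\ref{ex:small}). In Corollary~\ref{cor:ratio} the index grows with $m$. If the cohomological degree is allowed to grow instead, then the index can be kept fixed.

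\begin{Lthm}\label{thm:unbounded}
Let $p$ and $\ell$ be distinct primes and let $n\ge\ell+2$. There is a class $\alpha\in\HH^n(K,\ZZ/p)$ over a rational function field such that
\[
\ind(\alpha)=p^3\qquad\text{and}\qquad \ell<\eind(\alpha)\le \ell p^3 .
\]
\end{Lthm}

The same method restricts the Galois groups of splitting fields. Albert's cyclicity problem asks whether a Brauer class that is split in degree $p$ has a cyclic splitting field of degree $p$. This holds for $p=3$ by Wedderburn \cite{Wedderburn}, and for splitting fields with dihedral Galois closure by Rowen and Saltman \cite{RowenSaltman}. Neither theorem extends to higher degree.

\begin{Lthm}\label{thm:noncyclic}
Let $p$ be an odd prime and let $n\ge3$. Over the rational function field $K$ in $2n-1$ variables, there is a class in $\HH^n(K,\ZZ/p)$ that is split by an extension of degree $p$ with dihedral Galois closure, but by no cyclic extension of degree $p$.
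\end{Lthm}

\begin{remark*}
Theorem~\ref{thm:noncyclic} says nothing about Albert's problem itself, since the proof needs a class of degree $n-1$ that is not a symbol. We also do not know whether a class of index exactly $p$ always has a splitting field of degree $p$.
\end{remark*}

All of our classes are defined over the field of invariants of a finite abelian group $\Gamma$ acting on $k(t_1,\dots,t_N)$. An ordering of the monomials degenerates a splitting field to a product of Kummer extensions. We choose $\alpha$ so that the Kummer extensions of small degree that split it fall into several types, which $\Gamma$ permutes. The types that occur cannot change when the ordering is moved, so they must occur in full orbits. For Theorem~\ref{thm:unbounded} the types are able to change, and we replace this connectedness argument by a Borsuk--Ulam theorem.

Several ingredients have a history. Amitsur's noncrossed products come from comparing Kummer subfields over different iterated Laurent series fields \cite{Amitsur}, and Brussel's come from incompatible local conditions \cite{Brussel}. Loops in a reduction graph obstruct local--global principles in the work of Harbater, Hartmann, and Krashen \cite{HHK15}. Gordon-Sarney and Suresh also obtain their torsors by transfer along a finite extension \cite{GSS}. The dependence of the Puiseux expansions of an algebraic function on the ordering of the monomials was described by McDonald \cite{McDonald}.

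\medskip
\noindent\textbf{Notation.} All cohomology is taken over fields containing $k$. We fix a primitive $p$-th root of unity in $k$ and write $\HH^n(K)=\HH^n(K,\ZZ/p)$, so that $\HH^1(K)=K^\times/K^{\times p}$. Since $-1$ is a $p$-th power, the cup product is alternating on $\HH^1(K)$. A rational function field means $k(t_1,\dots,t_N)$ for some $N$.

\medskip
\noindent\textbf{Outline.} In \S\ref{sec:degenerations} we attach a collection of $\FF_p$-vector spaces to a finite extension and a monomial valuation, and we describe how they vary with the valuation. In \S\ref{sec:local} we construct the cohomology classes and determine which of these vector spaces can come from a splitting field. In \S\ref{sec:applications} we bring in the action of $\Gamma$ and prove the theorems.

\section{Monomial degenerations of a finite extension}\label{sec:degenerations}

Let $F=k(t_1,\dots,t_N)$, and let $M\cong\ZZ^N$ be the lattice of exponents of the Laurent monomials $t^m$. We regard $V=M/pM$ as a subspace of $\HH^1(F)$, with the variables as a basis. Cup product sends an element $\omega\in\bigwedge^nV$ to a class $[\omega]\in\HH^n(F)$. We say that a subspace $W\subset V$ \emph{kills} $\omega$ if $\omega$ maps to zero in $\bigwedge^n(V/W)$.

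\begin{definition}\label{def:monomial}
Let $M_0\subset M$ be a direct summand of rank $j$, and choose a total ordering of the group $M/M_0$. The associated \emph{monomial valuation} $u$ of $F$ sends a nonzero Laurent polynomial to the least of the images of its exponents in $M/M_0$. Its residue field is the fraction field $k(M_0)$ of $k[M_0]$. We call $j$ the \emph{corank} of $u$, and we call $u$ \emph{full} if $j=0$. A full valuation $v$ \emph{refines} $u$ if $M\to M/M_0$ is weakly increasing for the two orderings.

Let $E$ be a finite \'etale $F$-algebra. An \emph{extension} $w$ of $u$ to $E$ is an extension of $u$ to one of the factors of $E$. We write $\Lambda_w$ for its value group and $e_w=[\Lambda_w:M/M_0]$ for its ramification index, and we put
\[
W_w=\ker\bigl(V\longrightarrow\Lambda_w/p\Lambda_w\bigr).
\]
\end{definition}

\begin{example}
Let $p=2$, $F=k(x,y)$, and $E=F(\sqrt{x+y})$. A full valuation $v$ has one extension $w$ to $E$. The space $W_w$ is spanned by $x$ if $v(x)<v(y)$, and by $y$ otherwise. For a valuation of corank one with $u(x)=u(y)$, it is all of $V$.
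\end{example}

We use standard facts on extensions of valuations, for which see \cite{EnglerPrestel}. In particular, there is no defect in residue characteristic zero. We also need the cohomology of a henselian field \cite{Wadsworth}. Let $H$ be henselian for a valuation that is trivial on $k$, with residue field $\kappa$ and finitely generated value group $\Lambda$. If the values of $y_1,\dots,y_m\in H^\times$ form a basis of $\Lambda/p\Lambda$, then
\begin{equation}\label{eq:henselian}
\HH^*(H)=\HH^*(\kappa)\otimes\textstyle\bigwedge^*\langle y_1,\dots,y_m\rangle .
\end{equation}

\begin{proposition}\label{prop:local}
Let $E$ be an \'etale $F$-algebra of degree $d$. Let $v$ be a full valuation and let $u$ be a monomial valuation of corank $j$.
\begin{enumerate}
\item\label{it:degrees} The ramification indices $e_w$ of the extensions $w$ of $v$ add up to $d$, and $p^{\dim W_w}$ divides $e_w$.
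\item\label{it:kills} If $[\omega]$ vanishes over $E$, then $W_w$ kills $\omega$ for every extension $w$ of $v$.
\item\label{it:dimension} The sum of the subspaces $W_w$, over all extensions $w$ of $u$, has dimension at most $j+d$.
\item\label{it:coarsen} If $v$ refines $u$, then every extension $w$ of $v$ has a coarsening $\bar w$ that extends $u$, and $W_w\subset W_{\bar w}$.
\item\label{it:wall} In the setting of \eqref{it:coarsen}, assume that $j=1$. Then $\dim W_{\bar w}\le\dim W_w+1$. The sum of the $e_w$ over the extensions with a given coarsening $\bar w$ depends only on $\bar w$, and not on $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=M/M_0$ and let $w$ extend $u$. The space $W_w$ contains $M_0/pM_0$, and the quotient is
\begin{equation}\label{eq:torsion}
(\Lambda\cap p\Lambda_w)/p\Lambda\;\cong\;(\Lambda_w/\Lambda)[p].
\end{equation}
The order of this group divides $e_w$, so its dimension is at most $e_w$. Since $\sum e_w\le d$, this gives \eqref{it:dimension}. For a full valuation all the residue fields equal $k$, so $\sum e_w=d$, and \eqref{eq:torsion} gives \eqref{it:degrees}.

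If $w$ extends $v$, then by \eqref{eq:henselian} the cohomology ring of the henselization at $w$ is $\bigwedge^*(\Lambda_w/p\Lambda_w)$. This ring contains $\bigwedge^*(V/W_w)$, and $[\omega]$ restricts to the image of $\omega$. This proves \eqref{it:kills}.

Now assume that $v$ refines $u$. The subgroup $\Delta=\Lambda_w\cap(M_0\otimes\QQ)$ of $\Lambda_w$ is convex, and we let $\bar w$ be the composition of $w$ with $\Lambda_w\to\Lambda_w/\Delta$. It extends $u$, and $V\to\Lambda_{\bar w}/p\Lambda_{\bar w}$ factors through $\Lambda_w/p\Lambda_w$. This proves \eqref{it:coarsen}.

If $j=1$, then $\Delta$ is cyclic, which gives the inequality in \eqref{it:wall}. The valuation $v$ induces a discrete valuation on the residue field $k(M_0)$ of $u$. The extensions $w$ with coarsening $\bar w$ correspond to the extensions of this discrete valuation to the residue field $\kappa$ of $\bar w$, and $e_w=e_{\bar w}[\Delta:M_0]$. The indices $[\Delta:M_0]$ add up to $[\kappa:k(M_0)]$. So the sum in \eqref{it:wall} equals $e_{\bar w}[\kappa:k(M_0)]$.
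\end{proof}

Next we let the valuation vary. By an \emph{arrangement} we mean a finite set of hyperplanes $m^\perp\subset\Hom(M,\RR)$, with $m\in M\setminus\{0\}$, whose intersection is zero. It cuts $\Hom(M,\RR)$ into relatively open cones, called \emph{faces}. The faces of codimension zero are the \emph{chambers}, and those of codimension one are the \emph{walls}. Any two chambers are joined by a sequence of chambers in which consecutive members share a wall.

A full valuation gives a sign to each of the normal vectors $m$. No nontrivial nonnegative combination of positive elements of $M$ is zero, so by Farkas' lemma these signs define a chamber. We say that the valuation \emph{belongs} to this chamber.

\begin{proposition}\label{prop:chambers}
Let $E$ be a finite \'etale $F$-algebra.
\begin{enumerate}
\item\label{it:constant} There is an arrangement such that, for a full valuation $v$, the unordered list of the pairs $(e_w,W_w)$ with $w$ extending $v$ depends only on the chamber to which $v$ belongs. The same then holds for every larger arrangement.
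\item\label{it:face} Let $\tau$ be a face of codimension $j$ of any arrangement. There is a monomial valuation $u$ of corank $j$ such that, for every chamber whose closure contains $\tau$, some full valuation belonging to that chamber refines $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=F[T]/(g)$, where $g$ is monic with coefficients in $k[M]$, and let $\delta\ne0$ be the discriminant of $g$. Choose a complete smooth fan refining the normal fan of the Newton polytope of $\delta$. Let $\sigma$ be a maximal cone, and let $s_1,\dots,s_N$ be the monomials whose exponents form the basis of the monoid $\sigma^\vee\cap M$. Then $\delta$ is a monomial times a unit of $k[[s_1,\dots,s_N]]$. Hence $g$ defines a finite \'etale algebra over
\[
B=k[[s_1,\dots,s_N]][(s_1\cdots s_N)^{-1}].
\]
By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, this algebra is a product of Kummer algebras $B\otimes_{k[M]}k[M_i]$, where the $M_i$ are lattices containing $M$ with finite index.

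Let $v$ be a full valuation that is positive on $s_1,\dots,s_N$. Then $B$ embeds in the field of Hahn series $k((M))$ for the ordering $v$, and so
\[
E\otimes_Fk((M))\cong\prod_i k((M_i)).
\]
The field $k((M))$ is a henselian immediate extension of $F$, so the henselization of $F$ is algebraically closed in it. Therefore the factors on the right correspond to the extensions $w$ of $v$, and $\Lambda_w=M_i$. In particular, the list of pairs $(e_w,W_w)$ depends only on $\sigma$. To obtain \eqref{it:constant}, take the hyperplanes spanned by the facets of the maximal cones. Every chamber lies in some $\sigma$, and the valuations belonging to it are positive on the corresponding $s_i$.

For \eqref{it:face}, put $M_0=\tau^\perp\cap M$. Choose $\eta\in\tau$ whose kernel on $M$ is exactly $M_0$, and order $M/M_0$ by $\eta$. Given a chamber whose closure contains $\tau$, choose a point $\eta'$ of the chamber that is injective on $M$. The lexicographic ordering of $M$ by $(\eta,\eta')$ has the required properties.
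\end{proof}

\section{Local splitting conditions}\label{sec:local}

By Proposition~\ref{prop:local}, a splitting field of $[\omega]$ of small degree produces subspaces of small dimension that kill $\omega$. In this section we write down elements $\omega$ for which these subspaces can be described.

\begin{construction}\label{con:class}
Let $\Gamma$ be a finite abelian group acting faithfully on a finite set $S$, and let $c\ge1$. Introduce variables $x_e$ for $e\in S\times\{1,\dots,c\}$. The $c$ variables over $i\in S$ form the $i$-th \emph{block}. Let $\mathcal T$ be a $\Gamma$-stable set of ordered $m$-tuples of these variables. Given $h,R\ge1$, introduce further variables $a_{t,\rho,j}$ for $t\in\mathcal T$, $1\le\rho\le R$, and $1\le j\le h$. Let $F$ be the rational function field in all the variables. The group $\Gamma$ permutes them, and we put $K=F^\Gamma$. By Fischer's theorem \cite{Fischer}, the invariants of a linear action of a finite abelian group form a rational function field over $k$, so $K$ is such a field.

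Let $X_i\subset V$ be the span of the $i$-th block. Put $X=\bigoplus_iX_i$ and $A=V/X$; the $a_{t,\rho,j}$ form a basis of $A$. For $t\in\mathcal T$, let $x_t\in\bigwedge^mX$ be the product of the entries of $t$. With $n=h+m$, define
\[
\theta_t=\sum_{\rho=1}^R a_{t,\rho,1}\wedge\dots\wedge a_{t,\rho,h},
\qquad
\omega=\sum_{t\in\mathcal T}\theta_t\wedge x_t\in\textstyle\bigwedge^nV .
\]
Thus $\omega=\sum_{\iota\in I}y_1(\iota)\wedge\dots\wedge y_n(\iota)$, where $I=\mathcal T\times\{1,\dots,R\}$ and each $y_j$ is a $\Gamma$-equivariant map from $I$ to the set of variables. The $y_j$ are units of the \'etale $K$-algebra $K_I=\Map_\Gamma(I,F)$, and we set
\[
\alpha=\Cor_{K_I/K}(y_1\cup\dots\cup y_n)\in\HH^n(K).
\]
Corestriction commutes with base change and $K_I\otimes_KF=\Map(I,F)$, so $\alpha_F=[\omega]$.
\end{construction}

The class $\alpha$ has some evident splitting fields.

\begin{lemma}\label{lem:upper}
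Let $\Gamma'\subset\Gamma$ be a subgroup, and let $Y$ be a $\Gamma'$-stable set of the variables $x_e$ that contains an entry of every tuple in $\mathcal T$. Then $\alpha$ has a splitting field of degree $[\Gamma:\Gamma']\,p^{|Y|}$.
\end{lemma}

\begin{proof}
Let $F'$ be obtained from $F$ by adjoining a $p$-th root of each variable in $Y$. Let $\Gamma'$ act on $F'$ by permuting these roots, and put $L=(F')^{\Gamma'}$. This field has the stated degree over $K$. By Galois descent, $K_I\otimes_KL=\Map_{\Gamma'}(I,F')$. The factor belonging to the orbit of $\iota\in I$ is the subfield of $F'$ fixed by the stabilizer of $\iota$ in $\Gamma'$. Some $y_j(\iota)$ lies in $Y$. The stabilizer fixes this variable, and hence its chosen root. So $y_1\cup\dots\cup y_n$ vanishes on every factor, and $\alpha_L=0$.
\end{proof}

The purpose of the coefficients $\theta_t$ is to prevent cancellation between the terms of $\omega$. The torus argument below is a familiar way to bound slice rank; compare \cite{SawinTao}.

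\begin{lemma}\label{lem:separate}
Assume that $h\ge2$. If $W$ kills $\omega$ and $\dim W<R$, then every $x_t$ maps to zero in $\bigwedge^m(X/(W\cap X))$.
\end{lemma}

\begin{proof}
Put $\bar X=X/(W\cap X)$, let $W'$ be the image of $W$ in $A$, and put $\bar A=A/W'$. Filter $\bigwedge^*(V/W)$ by the powers of the ideal generated by $\bar X$. The image of $\omega$ lies in the $m$-th step, and its class in the graded quotient is
\[
\sum_t\bar\theta_t\otimes\bar x_t\in\textstyle\bigwedge^h\bar A\otimes\bigwedge^m\bar X .
\]
This class is zero, so it suffices to show that the $\bar\theta_t$ are linearly independent.

Suppose that a nonzero combination $\theta$ of the $\theta_t$ vanishes modulo $W'$. Extend scalars to $\overline{\FF}_p$. The subspaces of $A$ of dimension $\dim W'$ modulo which $\theta$ vanishes form a nonempty closed subset of a Grassmannian. This subset is stable under the torus of diagonal matrices that fix every product $a_{t,\rho,1}\wedge\dots\wedge a_{t,\rho,h}$. By Borel's theorem it contains a fixed point. Since $h\ge2$, the torus acts on the variables by distinct characters, so the fixed point is spanned by variables. Now $\theta$ involves at least $R$ monomials in disjoint sets of variables, and the fixed subspace has to contain a variable from each of them. This contradicts $\dim W'<R$.
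\end{proof}

We will use two choices of $\mathcal T$. For the first, a small subspace that kills $\omega$ singles out one block.

\begin{proposition}\label{prop:pairs}
Let $\mathcal T$ be the set of ordered pairs of variables from different blocks, and put $r=\dim X=c|S|$. Assume either that $h=R=1$, or that $h\ge2$ and $R=r$. If $W$ kills $\omega$ and $\dim W\le r-2$, then there is a unique $i\in S$ such that $W\supset X_j$ for all $j\ne i$.
\end{proposition}

We call this $i$ the \emph{type} of $W$.

\begin{proof}
Uniqueness holds because $W$ is too small to contain $X$. Let $D\subset X^*$ be the annihilator of $W\cap X$, and put $q=\dim D\ge2$. We have to show that $D$ lies in a single summand $X_i^*$. For $\xi,\xi'\in D$, write $\xi_e=\xi(x_e)$ and define
\[
\phi(\xi,\xi')=\bigl(\xi_e\xi'_f-\xi_f\xi'_e\bigr)_{(x_e,x_f)\in\mathcal T}\in\FF_p^{\mathcal T}.
\]

We claim that the values of $\phi$ lie in a subspace of dimension at most $q-2$. If $h\ge2$, then $\phi=0$ by Lemma~\ref{lem:separate}. If $h=R=1$, identify $\FF_p^{\mathcal T}$ with $A$. Extend $\xi$ and $\xi'$ to linear forms on $V/W$, and let $\lambda$ be any linear form on $V/(W+X)$. As $W$ kills $\omega$, we have
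\[
0=\omega(\lambda,\xi,\xi')=\lambda\bigl(\phi(\xi,\xi')\bigr).
\]
So $\phi$ takes values in $(W+X)/X$. This space has dimension $\dim W-(r-q)\le q-2$, which proves the claim.

Suppose that $D$ does not lie in a single summand. Then some $\xi\in D$ has nonzero coordinates $\xi_e$ and $\xi_f$ in two different blocks. Let $\phi(\xi,\xi')=0$. After subtracting a multiple of $\xi$ from $\xi'$, we may assume that $\xi'_e=0$. The pairs containing $x_e$ show that $\xi'$ vanishes outside the block of $x_e$, and in particular $\xi'_f=0$. The pairs containing $x_f$ then show that $\xi'=0$. Hence $\phi(\xi,-)$ has rank $q-1$, contrary to the claim.
\end{proof}

For the second choice of $\mathcal T$ we obtain a set of blocks rather than a single one. What matters is that its size is less than half of the dimension of $W$.

\begin{proposition}\label{prop:transversals}
Let $c=3$ and $h\ge2$, and let $\mathcal T$ be the set of ordered $|S|$-tuples with one entry from each block. To every subspace $W\subset V$ one can attach a subset $J(W)\subset S$ so that:
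\begin{enumerate}
\item\label{it:functorial} $J(\gamma W)=\gamma J(W)$ for $\gamma\in\Gamma$, and $J(W)\subset J(W')$ whenever $W\subset W'$;
\item\label{it:small} if $W$ kills $\omega$ and $\dim W<R$, then $J(W)$ is nonempty and $2|J(W)|<\dim W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $J\subset S$, put $X_J=\bigoplus_{i\in J}X_i$ and
\[
f_W(J)=\dim(W\cap X_J)-2|J| .
\]
The spaces $W\cap X_J$ and $W\cap X_{J'}$ meet in $W\cap X_{J\cap J'}$, and their sum lies in $W\cap X_{J\cup J'}$. Therefore
\begin{equation}\label{eq:supermodular}
f_W(J\cup J')+f_W(J\cap J')\ge f_W(J)+f_W(J').
\end{equation}
It follows that the sets on which $f_W$ is maximal are closed under unions. Let $J(W)$ be the largest one. This choice is $\Gamma$-equivariant.

Monotonicity is a standard argument of Topkis \cite{Topkis}. Let $W\subset W'$. The difference $f_{W'}(J)-f_W(J)$ is the dimension of the image of $W'\cap X_J$ in $W'/W$, so it is weakly increasing in $J$. With $J=J(W)$ and $J'=J(W')$, this and \eqref{eq:supermodular} give
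\[
f_{W'}(J\cup J')-f_{W'}(J')\ \ge\ f_W(J\cup J')-f_W(J')\ \ge\ f_W(J)-f_W(J\cap J')\ \ge\ 0 .
\]
So $J\cup J'$ maximizes $f_{W'}$, and $J\subset J'$. This proves \eqref{it:functorial}.

In the situation of \eqref{it:small}, Lemma~\ref{lem:separate} says that no choice of one variable from each block is linearly independent in $X/(W\cap X)$. By Rado's theorem \cite{Rado}, a finite family of sets of vectors has a linearly independent system of representatives unless some $j$ of the sets together span a space of dimension less than $j$. So there is a set $J$ with $3|J|-\dim(W\cap X_J)<|J|$, that is, $f_W(J)>0$. Hence $f_W(J(W))>0$, which gives \eqref{it:small}.
\end{proof}

\section{Applications to splitting fields of cohomology classes}\label{sec:applications}

Let $\alpha$ be a class from Construction~\ref{con:class}, and let $L/K$ be a splitting field of degree $d$. We will apply \S\ref{sec:degenerations} to the \'etale algebra $E=L\otimes_KF$, over which $[\omega]$ vanishes. The group $\Gamma$ acts on $E$ through the second factor. An element $\gamma$ carries a full valuation $v$ to a full valuation $\gamma v$, and it carries an extension $w$ of $v$ to an extension $\gamma w$ of $\gamma v$ with
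\begin{equation}\label{eq:equivariant}
e_{\gamma w}=e_w,\qquad W_{\gamma w}=\gamma W_w .
\end{equation}
We fix an arrangement for $E$ as in Proposition~\ref{prop:chambers}\eqref{it:constant}, and we enlarge it so that it is $\Gamma$-stable.

\begin{proposition}\label{prop:orbits}
Let $\alpha$ be the class defined by the data of Proposition~\ref{prop:pairs}, with $|S|\ge2$ and $c\ge2$, and put $b=r-c$. Let $d$ be the degree of a splitting field of $\alpha$. Then $p^b$ divides $d$. If $d/p^b<p^{c-1}$, then $d/p^b$ is a sum of sizes of $\Gamma$-orbits in $S$, with repetitions allowed.
\end{proposition}

\begin{proof}
Let $w$ extend a full valuation $v$. Then $W_w$ kills $\omega$. By Proposition~\ref{prop:pairs}, either $\dim W_w\ge r-1$ or $W_w$ contains all but one of the $X_i$. In both cases $\dim W_w\ge b$. By Proposition~\ref{prop:local}\eqref{it:degrees}, $p^b$ divides every $e_w$, and hence it divides $d$.

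Now assume that $d<p^{b+c-1}=p^{r-1}$. Then $\dim W_w\le r-2$ for every $v$ and $w$, so each $W_w$ has a type. For $i\in S$, let $d_i(v)$ be the sum of the $e_w$ over the extensions $w$ of $v$ for which $W_w$ has type $i$. It is a multiple of $p^b$, and it depends only on the chamber to which $v$ belongs.

We claim that $d_i(v)$ does not depend on $v$ at all. It is enough to compare two chambers that share a wall. By Proposition~\ref{prop:chambers}\eqref{it:face}, there are valuations $v$ and $v'$ belonging to them that refine a common valuation $u$ of corank one. Let $w$ and $w'$ be extensions of $v$ or of $v'$ with the same coarsening $\bar w$. By Proposition~\ref{prop:local}\eqref{it:coarsen} and \eqref{it:wall}, the spaces $W_w$ and $W_{w'}$ lie in $W_{\bar w}$, and $\dim W_{\bar w}\le r-1$. If their types were different, then $W_{\bar w}$ would contain $X$, which has dimension $r$. So the type is determined by $\bar w$. By Proposition~\ref{prop:local}\eqref{it:wall}, each $\bar w$ therefore contributes the same amount to $d_i(v)$ and to $d_i(v')$. This proves the claim.

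By \eqref{eq:equivariant} we have $d_{\gamma i}(\gamma v)=d_i(v)$. Hence $i\mapsto d_i$ is constant on the orbits of $\Gamma$, and the result follows from $d=\sum_id_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
After repeating $m_1$ if necessary, we may assume that $s\ge2$. Let $\Gamma=\prod_j\ZZ/m_j$ act on $S=\coprod_j\ZZ/m_j$ by translations. Choose $c\ge2$ so large that every integer at least $p^{c-1}$ is a nonnegative integer combination of $m_1,\dots,m_s$. Take $\mathcal T$ and $R$ as in Proposition~\ref{prop:pairs}, with $h=n-2$. Let $\alpha\in\HH^n(K)$ be the resulting class, and put $b=c(|S|-1)$.

Choose $i\in\ZZ/m_j\subset S$. Apply Lemma~\ref{lem:upper} to the stabilizer of $i$ and the set of all variables $x_e$ outside the $i$-th block. This gives a splitting field of degree $p^bm_j$. The second assertion follows from Proposition~\ref{prop:orbits} and the choice of $c$.
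\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Theorem~\ref{thm:semigroup} for the integers $m$ and $m+1$ gives a class of index $p^b$ and effective index $p^bm$.
\end{proof}

\begin{example}\label{ex:small}
Let $p$ be odd, and take $\Gamma=S=\ZZ/2$, $c=2$, and $h=R=1$. Lemma~\ref{lem:upper} gives splitting fields of degrees $2p^2$ and $p^4$. By Proposition~\ref{prop:orbits}, the degree of every splitting field is a multiple of $p^2$ and is different from $p^2$. So this class in $\HH^3(K)$ has index $p^2$ and effective index $2p^2$.
\end{example}

The next proof uses faces of higher codimension, together with Dold's theorem \cite{Dold}, \cite[Thm.~6.2.6]{Matousek}: for a nontrivial finite group $\Gamma$, there is no equivariant continuous map from a $j$-connected $\Gamma$-space to a simplicial complex of dimension at most $j$ on which $\Gamma$ acts freely.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
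Let $\Gamma=S=\ZZ/\ell$. Take $c=3$ and $\mathcal T$ as in Proposition~\ref{prop:transversals}, with $h=n-\ell\ge2$ and $R=2\ell+1$. Let $\alpha\in\HH^n(K)$ be the resulting class.

Lemma~\ref{lem:upper} gives a splitting field of degree $\ell p^3$ from the trivial subgroup and one block. It gives one of degree $p^{3\ell}$ from $\Gamma$ and all the blocks. On the other hand, every subspace that kills $\omega$ has dimension at least $3$ by Proposition~\ref{prop:transversals}\eqref{it:small}. So $p^3$ divides the degree of every splitting field, by Proposition~\ref{prop:local}. Thus $\ind(\alpha)=p^3$ and $\eind(\alpha)\le\ell p^3$.

Suppose that there is a splitting field of degree $d\le\ell$. Let $P$ be the set of faces of the arrangement of codimension at most $d$, ordered by reverse inclusion of their closures. For $\tau\in P$, let $W_\tau$ be the sum of the spaces $W_w$, where $w$ runs over the extensions of the full valuations belonging to the chambers whose closures contain $\tau$. The assignment $\tau\mapsto W_\tau$ is order preserving and $\Gamma$-equivariant, and every $W_\tau$ kills $\omega$.

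To compute $W_\tau$ it is enough to use one valuation for each chamber. By Proposition~\ref{prop:chambers}\eqref{it:face}, we may choose these to refine a common valuation of corank at most $d$. Proposition~\ref{prop:local}\eqref{it:dimension} and \eqref{it:coarsen} then give
\[
\dim W_\tau\le2d<R .
\]
By Proposition~\ref{prop:transversals}, the rule $\tau\mapsto J(W_\tau)$ is an equivariant order preserving map from $P$ to the poset $Q$ of nonempty subsets of $\ZZ/\ell$ with fewer than $d$ elements. It induces an equivariant map of order complexes.

The faces of an arrangement form the normal fan of a zonotope \cite[\S7.3]{Ziegler}. Hence the order complex of $P$ is the barycentric subdivision of the $d$-skeleton of a convex polytope, and it is $(d-1)$-connected. The order complex of $Q$ has dimension less than $d-1$. Since $\ell$ is prime and the members of $Q$ are nonempty proper subsets of $\ZZ/\ell$, no nontrivial element of $\Gamma$ preserves a nonempty chain in $Q$. So $\Gamma$ acts freely on this complex, which contradicts Dold's theorem.
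\end{proof}

Finally we turn to cyclic splitting fields. Here the subspace $W_w$ is the same for every full valuation, and we follow a generator of it across the walls.

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
Let $F=k(x,y_1,\dots,y_{n-1},y'_1,\dots,y'_{n-1})$, and put
\[
\theta=y_1\wedge\dots\wedge y_{n-1}+y'_1\wedge\dots\wedge y'_{n-1},\qquad\omega=x\wedge\theta .
\]
Let $\gamma$ be the involution of $F$ that inverts $x$, $y_1$, and $y_1'$ and fixes the other variables. It becomes linear if each inverted variable $t$ is replaced by $(t-1)/(t+1)$, so its fixed field $K$ is a rational function field. As $\gamma$ fixes $\omega$ and $p$ is odd, the class $\alpha=\frac12\Cor_{F/K}[\omega]$ restricts to $[\omega]$.

The extension $F(x^{1/p})/K$ is dihedral of order $2p$, and it splits $\alpha$. By restriction and corestriction, so does the fixed field of a reflection, which has degree $p$ over $K$.

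Suppose that $K(f^{1/p})$ splits $\alpha$ for some $f\in K^\times$, and put $E=F[T]/(T^p-f)$. Let $w$ extend a full valuation $v$. Then $W_w$ is spanned by the class $\xi\in V$ of $v(f)$. Since $W_w$ kills $\omega$, we have $\xi\ne0$ and $\xi\wedge\omega=0$. The two terms of $\theta$ have degree at least two and involve disjoint sets of variables, so only the multiples of $x$ satisfy the second condition. Thus
\[
v(f)\equiv i(v)\,x\pmod{pM}\qquad\text{for some }i(v)\in\FF_p^\times .
\]
Since $\gamma$ fixes $f$ and inverts $x$, we have $i(\gamma v)=-i(v)$. We will reach a contradiction by showing that $i(v)$ does not depend on $v$.

Write $f$ as a quotient of two Laurent polynomials, and choose an arrangement whose normal vectors include all nonzero differences of their exponents. Then $v(f)\in M$ depends only on the chamber to which $v$ belongs. By Proposition~\ref{prop:chambers}\eqref{it:face}, it remains to compare two full valuations $v$ and $v'$ that refine a valuation $u$ with $M_0=\ZZ m$. Both $v(f)$ and $v'(f)$ map to $u(f)$, so their difference is a multiple of $m$. If $m$ and $x$ are linearly independent in $V$, then this gives $i(v)=i(v')$.

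Otherwise $z=t^m$ and $x$ generate the same subgroup of $F^\times/F^{\times p}$, and $u(f)$ is divisible by $p$. After multiplying $f$ by the $p$-th power of a monomial, which changes neither $E$ nor $i$, we may assume that $u(f)=0$. Let $\bar f\in k(z)$ be its residue. An extension of $u$ to $E$ has value group $M/M_0$ and residue field $\kappa=k(z)(\bar f^{1/p})$. The values of the $y_j$ and $y'_j$ form a basis of this value group modulo $p$. As $z\cup[\theta]$ vanishes over $E$, formula \eqref{eq:henselian} shows that $z$ is a $p$-th power in $\kappa$. By Kummer theory, $\bar f=z^jg^p$ for some integer $j$ and some $g\in k(z)$. Hence $v(f)$ and $v'(f)$ are both congruent to $jm$ modulo $pM$, and again $i(v)=i(v')$.
\end{proof}

Theorem~\ref{thm:semigroup} fixes the cohomological degree and Theorem~\ref{thm:unbounded} fixes the index. We do not know what happens when both are fixed.

\begin{question}
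Is the effective index of a class in $\HH^n(K,\ZZ/p)$ bounded in terms of $n$ and its index, uniformly in $K$?
\end{question}

\end{document}
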